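# Sharp Markov and Bernstein constants on general compact sets in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalmykov, Nagy and Totik found the asymptotically sharp Markov constant at an endpoint of a real compact set satisfying an interval condition. We remove both the interval condition and the restriction to the real line, for derivatives of every order. We also prove the sharp Markov and Bernstein inequalities that they conjectured for systems of Jordan arcs. At corners we show that the sharp constant exists and is universal. The main tool is a description of the local scaling limits of polynomials bounded on a compact set.

## 1. Introduction

Let $K\subset\mathbb C$ be compact with positive capacity, and let $U_K$ be the unbounded component of its complement. With $\nu_K$ the equilibrium measure, the Green function
$$g(z)=g_K(z)=\int\log|z-t|\,d\nu_K(t)-\log\operatorname{cap}K$$
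is nonnegative and subharmonic on $\mathbb C$. For $k\ge1$ put
$$M_{n,k}(K,a)=\sup\{|P^{(k)}(a)|:\ \deg P\le n,\ \|P\|_K\le1\}.$$

### 1.1 Previous results

**Endpoints.** Suppose that $K\subset\mathbb R$ satisfies the *interval condition*: $[a-2\rho,a]\subset K$ and $(a,a+2\rho)\cap K=\emptyset$. Let $\omega_K$ be the density of $\nu_K$, and let $\Omega(K,a)=\lim_{K\ni z\to a}|z-a|^{1/2}\omega_K(z)$. Then, with $J=[a-\rho,a]$,
$$\sup_{z\in J}M_{n,k}(K,z)\sim M_{n,k}(K,a)\sim\frac{(2\pi^2\Omega(K,a)^2)^k}{(2k-1)!!}\,n^{2k}.\tag{1}$$
For $k=1$ this is the main theorem of [KNT1], which extends [T1]. General $k$ is due to Totik and Zhou [TZ]. Formula (1) is also known for subsets of a circle with an interval condition [KN2], and for a single $C^2$ Jordan arc [T2, KNT2].

**Inner points.** The sharp Bernstein factor is known for real sets [Ba, T1], for systems of $C^2$ curves [NT], and for a single $C^2$ arc [KN1, KNT2]. For systems of arcs, [KN1] gives the lower bound. For $k=1$ and regular real sets, Andrievskii [A] removed the assumption that $K$ contains an interval around the point; see also [T3].

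**Orders of growth.** At a corner with exterior angle $\pi\lambda$, Szegő [S] found the order $n^\lambda$ for $k=1$. For arbitrary compact sets, Białas-Cież and Pierzchała [BP] recently proved that Markov's inequality is equivalent to Hölder continuity of $g$. These results do not give sharp constants.

The survey [KNT3] asks for the sharp constants on systems of arcs and curves (Problems 3 and 5) and at corners (Problems 2 and 4).

### 1.2 New results

Our geometric hypothesis is local and requires only an inclusion.

> **(H)** The point $a$ lies on $\partial U_K$. There are an open set $V\ni a$ and a Jordan arc $\Gamma\ni a$, with one-sided tangents at $a$, such that $\partial K\cap V\subset\Gamma$.

By the Schoenflies theorem, choose a Jordan domain $D\ni a$ with $\overline D\subset V$ in which $\Gamma$ is topologically a radius (if $a$ is an endpoint of $\Gamma$) or a diameter. Then $D\setminus\Gamma$ has one or two components $S_j$. Each has a corner at $a$, with opening $\pi\lambda_j$ and unit bisector $e_j$, and $\sum\lambda_j=2$.

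Call $S_j$ *exterior* if $S_j\subset U_K$; otherwise $g=0$ on $S_j$. Let $\lambda$ be the largest $\lambda_j$ among the exterior components, and call an exterior $S_j$ *principal* if $\lambda_j=\lambda$. Thus $\lambda=2$ at an endpoint and $\lambda=1$ at a smooth inner point.

For $0<\lambda\le2$, let $h_\lambda(z)=\operatorname{Re}z^{1/\lambda}$ when $|\arg z|<\pi\lambda/2$, and $h_\lambda=0$ elsewhere. Put
$$\mathcal B(h)=\{f\text{ entire}:|f|\le e^h\},\qquad m_k(h)=\sup_{f\in\mathcal B(h)}|f^{(k)}(0)|,\qquad C_{\lambda,k}=m_k(h_\lambda).$$
An arc is *Dini-smooth* if it has a parametrization with nonvanishing Dini-continuous derivative; $C^{1+\varepsilon}$ suffices. We write $x!$ for the gamma function at $x+1$.

**Theorem 1.** *Assume (H) and $\lambda>0$, and let $k\ge1$.*

*(a) Suppose that the one or two subarcs of $\Gamma$ starting at $a$ are Dini-smooth. Then $A_j=\lim_{t\downarrow0}t^{-1/\lambda}g(a+te_j)$ exists in $(0,\infty]$ for every principal $S_j$. With $A=\max A_j$,*
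$$\lim_{n\to\infty}n^{-k\lambda}M_{n,k}(K,a)=C_{\lambda,k}A^{k\lambda}.$$

*(b) Suppose instead that $\partial K\cap V=\Gamma\cap V$, with no smoothness beyond (H). With $d_n=\operatorname{dist}(a,\{g\ge1/n\})$,*
$$\lim_{n\to\infty}d_n^{\,k}M_{n,k}(K,a)=C_{\lambda,k}.$$

*(c) The constants $C_{\lambda,k}$ are finite and positive. Moreover,*
$$C_{1,k}=1,\qquad C_{2,k}=\frac{k!}{(2k)!},\qquad \frac{k!}{(k\lambda)!}\le C_{\lambda,k}\le\frac{\lambda\,k!}{(k\lambda)!}\quad(1<\lambda<2).$$

In particular, for **every** compact $K\subset\mathbb R$ of positive capacity and every $a\in K$ with $(a,a+\delta)\cap K=\emptyset$ for some $\delta>0$,
$$\lim_{n\to\infty}\frac{M_{n,k}(K,a)}{n^{2k}}=\frac{k!}{(2k)!}\Big(\lim_{t\downarrow0}\frac{g(a+t)}{\sqrt t}\Big)^{2k}.\tag{2}$$
The right side can be finite for totally disconnected sets (Section 6).

**Theorem 2.** *Let $\Gamma$ be a Dini-smooth arc and $V$ an open set with $\partial K\cap V=\Gamma\cap V\subset\partial U_K$. The set $K$ is arbitrary outside $V$. Let $J\subset\Gamma\cap V$ be a closed subarc.*

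*(a) If $J$ contains exactly one endpoint $a$ of $\Gamma$, then (1) holds, with $\omega_K$ taken with respect to arc length.*

*(b) If $J$ contains no endpoint of $\Gamma$, then, uniformly for $z\in J$,*
$$M_{n,k}(K,z)\le(1+o(1))\,n^k\max\Big(\frac{\partial g}{\partial\mathbf n_+}(z),\frac{\partial g}{\partial\mathbf n_-}(z)\Big)^k,$$
*where $\mathbf n_\pm$ are the two normals. Asymptotic equality holds at each $z\in J$.*

Theorem 2 contains the main theorem of [KNT1] and solves Problems 3 and 5 of [KNT3]. For Problems 2 and 4, Theorem 1 determines the full dependence on $K$ and identifies the remaining factor as $C_{\lambda,k}$. I do not obtain a closed form for this number when $\lambda\ne1,2$.

The lower bounds come from a theorem that involves no arcs. Let $\Delta(z,r)$ be the closed disc, $\Delta_r=\Delta(0,r)$, $u^*(z,r)=\max_{\Delta(z,r)}u$ and $\langle z\rangle=1+|z|$. Call $K$ *thick* if there are $C_0,\beta,t_0>0$ such that
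$$g^*(z,s)\le C_0(s/t)^\beta g^*(z,t)\qquad(z\in K,\ 0<s\le t\le t_0).\tag{3}$$
Then $g$ is continuous and vanishes on $K$. If the diameters of the components of $K$ are bounded below, then (3) holds with $\beta=1/2$, by the Beurling–Nevanlinna theorem [R, §4.5].

**Theorem 3.** *Let $K$ be thick, $a_n\in K$ and $0<r_n\to0$, where $n$ runs through an infinite subset of $\mathbb N$. Suppose that*
$$u_n(z):=n\,g(a_n+r_nz)\to h(z)\not\equiv0$$
*locally uniformly, and that $u_n(z)\le C_1\langle z\rangle^p$ on $\mathbb C$ for some fixed $C_1,p>0$. Let $\mathcal L$ be the set of locally uniform limits of sequences $P_n(a_n+r_nz)$ with $\deg P_n\le n$ and $\|P_n\|_K\le1$. Then*
$$\mathcal B(\theta h)\subset\mathcal L\subset\mathcal B(h)\qquad(0<\theta<1).$$
*If $h$ is positively homogeneous of positive degree, then $\mathcal L=\mathcal B(h)$.*

**Related ideas.** Limit relations between sharp constants for polynomials and for entire functions appear in [LL, GT]. Scaling limits of Chebyshev polynomials at a hard edge are studied in [BE]. Hörmander's method is used, for a different purpose, in [BP]. Below, the choice of scales is that of Pólya peaks, and the averaging over scales is Bishop's peak-point device. Outer approximation is used as in [KNT1, A]. I have not compared the real case (2) with the full texts of [BE, T3]; the principal novelty lies in the results for non-real sets.

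## 2. Proof of Theorem 3

The Bernstein–Walsh inequality $|P|\le\|P\|_Ke^{ng}$, for $\deg P\le n$, gives $\mathcal L\subset\mathcal B(h)$. With Montel's theorem it also gives, for any $K$, thick or not,
$$n\,g(a_n+r_nz)\to h\ \text{ locally uniformly}\quad\Longrightarrow\quad\limsup r_n^kM_{n,k}(K,a_n)\le m_k(h).\tag{4}$$

For the other inclusion we use Hörmander's theorem [H, Theorem 4.4.2]. If $\phi$ is subharmonic on $\mathbb C$, $\varphi\in C_c^\infty$, and the right side below is finite, then $\bar\partial v=\varphi$ has a (necessarily smooth) solution with
$$\int|v|^2e^{-2\phi}(1+|z|^2)^{-2}\le\int|\varphi|^2e^{-2\phi}.$$
Integrals are with respect to area. Write
$$\|f\|_{u,s;Y}^2=\int_Y|f|^2e^{-2u}\langle z\rangle^{2s},$$
and omit $Y$ when $Y=\mathbb C$. In the next two lemmas, $u$ is continuous and subharmonic on $\mathbb C$, and $0\le u\le C_1\langle z\rangle^\gamma$.

**Lemma 4.** *There is $c_0=c_0(C_0,\beta)>0$ with the following property. Let $R\ge1$ and $s\ge0$. Suppose that $u^*(0,t)\le C_0(t/R)^\beta u^*(0,R)$ for $0<t\le R$, and that $c_0u^*(0,R)\ge s+2$. Then for each $\varphi\in C_c^\infty$ there is a smooth $v$ with*
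$$\bar\partial v=\varphi,\qquad\|v\|_{u,s}\le C\|\varphi\|_{u,s+2},$$
*where $C$ depends only on $C_1,\gamma,R,s$.*

*Proof.* Let $\mu$ be the Riesz measure of $u$, and let $m(t)$ be the mean of $u$ on $|z|=t$. Since $u\ge0$, the Poisson inequality gives $u^*(0,R)\le3m(2R)$. Fix $\tau\in(0,1)$ with $C_0\tau^\beta\le1/6$. By Jensen's formula,
$$\tfrac16u^*(0,R)\le m(2R)-m(\tau R)\le\mu(\Delta_{2R})\log(2/\tau).$$
Take $c_0=1/(6\log(2/\tau))$. Then there is a positive measure $\sigma\le\mu$ on $\Delta_{2R}$ of mass $s+2$. By the Riesz decomposition, $u=\phi+I$, where $I(z)=\int\log|z-t|\,d\sigma(t)$ and $\phi$ is subharmonic.

We have $I\le(s+2)\log(|z|+2R)$ everywhere, and $I\ge(s+2)\log(|z|-2R)\ge0$ for $|z|\ge2R+1$. On $\Delta_{2R+1}$ the maximum principle therefore gives $\phi\le C_1(2R+2)^\gamma$, so $I\ge-C_1(2R+2)^\gamma$ there.

Thus $e^{-\phi}$ is comparable to $e^{-u}\langle z\rangle^{s+2}$ on $\mathbb C$, with constants depending only on $C_1,\gamma,R,s$. Apply Hörmander's theorem with this $\phi$. ∎

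**Lemma 5.** *Let $N=\gamma/\beta+1$. Suppose that $u^*(z,t)\le C_0t^\beta u^*(z,1)$ for $0<t\le1$, and that $F$ is holomorphic near $\Delta(z,1)$. Then*
$$|F(z)|\le C\langle z\rangle^{-1}\|F\|_{u,N;\Delta(z,1)},$$
*where $C$ depends only on $C_0,C_1,\beta,\gamma$.*

*Proof.* Put $t=\langle z\rangle^{-\gamma/\beta}$. For $w\in\Delta(z,t)$ we have $u(w)\le2^\gamma C_0C_1$ and $\langle w\rangle\ge\langle z\rangle/2$. Now use $|F(z)|^2\le(\pi t^2)^{-1}\int_{\Delta(z,t)}|F|^2$. ∎

We turn to the theorem. Put $\gamma=p+1$, $N=\gamma/\beta+1$ and $X_n=(K-a_n)/r_n$. Let $X$ be the set of subsequential limits of points $z_n\in X_n$. Then $0\in X$ and $h=0$ on $X$. Passing to the limit in (3) gives
$$h^*(z,s)\le C_0(s/t)^\beta h^*(z,t)\qquad(z\in X,\ 0<s\le t<\infty).\tag{5}$$
Since $h\not\equiv0$, it follows that $H(R):=h^*(0,R)\to\infty$ as $R\to\infty$.

Let $\mathcal P_n$ be the set of polynomials of degree at most $n$ that are bounded by 1 on $X_n$. In a metric for locally uniform convergence, $f\in\mathcal L$ means $\operatorname{dist}(f,\mathcal P_n)\to0$. Hence $\mathcal L$ is closed.

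Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $\Delta_1$, and support in $\Delta_2$.

**Step 1. If $f$ is entire, $|f|\le1$ on $X$, and $\|f\|_{h,N+2}<\infty$, then $f\in\mathcal L$.**

Fix $R\ge1$ with $c_0H(R)>N+2$. For large $n$, Lemma 4 applies to $u_n$ with $s=N$, and Lemma 5 applies to $u_n$ at every point of $X_n$.

For $T\ge1$ put $\chi_T(z)=\chi(z/T)$ and $\varepsilon_T=\|f\|_{h,N+2;\{|z|\ge T\}}$, so that $\varepsilon_T\to0$ as $T\to\infty$. The constants below do not depend on $T$ or $n$. Since $u_n\to h$ locally uniformly, Lemma 4 gives $v_n$ with
$$\bar\partial v_n=f\,\bar\partial\chi_T,\qquad\limsup_n\|v_n\|_{u_n,N}\le C\varepsilon_T.$$
The function $F_n=\chi_Tf-v_n$ is entire, and $\|F_n\|_{u_n,0}<\infty$. As $u_n=n\log|z|+O(1)$ at infinity, $F_n$ is a polynomial of degree at most $n$. From $F_n-f=(\chi_T-1)f-v_n$ we get
$$\limsup_n\|F_n-f\|_{u_n,N;\Delta_{4T}}\le C\varepsilon_T.\tag{6}$$

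At points of $X_n\cap\Delta_{3T}$, apply Lemma 5 to $F_n-f$. By the definition of $X$, we also have $\limsup_n\|f\|_{X_n\cap\Delta_{3T}}\le1$. At points $z\in X_n\setminus\Delta_{3T}$, apply Lemma 5 to $F_n$, which equals $-v_n$ on $\Delta(z,1)$. Together these estimates give
$$\limsup_n\|F_n\|_{X_n}\le1+C\varepsilon_T.$$
For fixed $S\le T$, (6) and the mean value inequality give $\limsup_n\|F_n-f\|_{\Delta_S}\le C_S\varepsilon_T$. The polynomials $F_n/\max(1,\|F_n\|_{X_n})$ belong to $\mathcal P_n$. Letting $T\to\infty$ shows that $\operatorname{dist}(f,\mathcal P_n)\to0$.

**Step 2. There are entire functions $Q_m\to1$, locally uniformly, such that $|Q_m|\le1$ on $X$ and, for each $\eta>0$, $\|Q_m\|_{\eta h,N+2}<\infty$ for all large $m$.**

The continuous function $H(R)/R^\gamma$ tends to 0 at infinity. Put $R_0=1$, and let $R_j$ be a maximum point of this function on $[2R_{j-1},\infty)$. Then $H(tR_j)\le t^\gamma H(R_j)$ for $t\ge1$. Put
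$$L=(N+5)/c_0,\qquad w_j(z)=L\,h(R_jz)/H(R_j).$$
We have $w_j\le L\langle z\rangle^\gamma$ and $w_j^*(0,1)=L$, and $w_j$ satisfies (5) on $X/R_j$. So both lemmas apply to $w_j$ with constants independent of $j$.

Use Lemma 4 with $R=1$ and $s=N+3$ to solve $\bar\partial v_j=z^{-1}\bar\partial\chi$. Then $q_j=\chi-zv_j$ is entire, $q_j(0)=1$, and $\|q_j\|_{w_j,N+2}\le C$.

On $\Delta_1$, the mean value inequality and the Schwarz lemma give $|q_j(z)-1|\le C|z|$. On $X/R_j$, Lemma 5 gives $|q_j(z)|\le C/\langle z\rangle$. Hence, with $C'$ independent of $j$,
$$|q_j(z/R_j)|\le1+C'\min(|z|/R_j,\ R_j/|z|)\qquad(z\in X).$$
Since $R_{j+1}\ge2R_j$, the sum of these minima over $j$ is at most 4. Therefore
$$Q_m(z)=\frac1{m+4C'}\sum_{j=m+1}^{2m}q_j(z/R_j)$$
is bounded by 1 on $X$. It tends to 1 locally uniformly, and $\|Q_m\|_{\eta h,N+2}<\infty$ as soon as $L/H(R_{m+1})\le\eta$.

**Step 3. Conclusion.** Let $f\in\mathcal B(\theta h)$, so that $|f|\le1$ on $X$. By Step 2 with $\eta=1-\theta$, the product $fQ_m$ satisfies the hypotheses of Step 1 for large $m$. Since $\mathcal L$ is closed, $f\in\mathcal L$.

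If $h$ is homogeneous of degree $\alpha>0$ and $f\in\mathcal B(h)$, then $f(tz)\in\mathcal B(t^\alpha h)\subset\mathcal L$ for $0<t<1$. Let $t\to1$. ∎

## 3. The constants: proof of Theorem 1(c)

Cauchy's estimate shows that $C_{\lambda,k}$ is finite. We use Bernstein's inequality [Bo, §11.1]: an entire function of exponential type at most $A$ that is bounded by 1 on a line satisfies $|f^{(k)}|\le A^k$ on that line.

For $\lambda=1$ this gives $C_{1,k}\le1$, and $e^z$ gives equality. For $f\in\mathcal B(h_2)$ we have $|f(w^2)|\le e^{|\operatorname{Re}w|}$. Taking the $2k$-th derivative at $w=0$ gives $|f^{(k)}(0)|\le k!/(2k)!$, with equality for $\cosh\sqrt z$.

We also record that, with the sum taken over the principal components and $b_j\ge0$,
$$m_k\Big(\sum_jb_jh_\lambda(z/e_j)\Big)=C_{\lambda,k}\,(\max_jb_j)^{k\lambda}.\tag{7}$$
For one component this is a change of variable. For two components we have $\lambda=1$ and $e_2=-e_1$. Then (7) follows from Bernstein's inequality and the functions $\exp(b_jz/e_j)$.

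For $0<\lambda<2$ consider the Mittag-Leffler function $E_\lambda(z)=\sum_{i\ge0}z^i/(i\lambda)!$. It is bounded on $|\arg z|\ge\pi\lambda/2$ and equals $\lambda^{-1}\exp(z^{1/\lambda})+O(1)$ elsewhere [E, §18.1]. So a positive multiple of it lies in $\mathcal B(h_\lambda)$, and $C_{\lambda,k}>0$.

The two remaining bounds, for $1<\lambda<2$, are not used in the other proofs. Let $\mathbb H=\{\operatorname{Re}w>0\}$.

*Lower bound.* We adapt Pommerenke's classical argument for Faber polynomials of convex sets. Fix $z\neq0$ with $|\arg z|>\pi\lambda/2$. The function $\Psi(w)=\lambda w^{\lambda-1}/(w^\lambda-z)$ is holomorphic in $\mathbb H$, continuous on its closure, and $O(1/|w|)$. The Hankel representation of $E_\lambda$ [E, §18.1] and Jordan's lemma give
$$\lambda E_\lambda(z)=\frac1{2\pi i}\int_{i\mathbb R}e^w\Psi(w)\,dw,\qquad\int_{i\mathbb R}e^{-w}\Psi(w)\,dw=0.$$
Subtracting the conjugate of the second integral from the first integral, we find
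$$\lambda E_\lambda(z)=\frac1\pi\int_{i\mathbb R}e^w\,d\arg(w^\lambda-z).$$
The point $w^\lambda$ traces the boundary of a convex sector containing $z$. So the argument is monotone, with total variation $\pi\lambda$, and $|E_\lambda(z)|\le1$. The maximum principle for the bounded function $e^{-w}E_\lambda(w^\lambda)$ on $\mathbb H$ now gives $E_\lambda\in\mathcal B(h_\lambda)$. Hence $C_{\lambda,k}\ge k!/(k\lambda)!$.

*Upper bound.* Let $f\in\mathcal B(h_\lambda)$, $s=k\lambda$ and $F(w)=e^{-w}f(w^\lambda)$, so that $|F|\le1$ on $\mathbb H$. Cauchy's formula on $\{h_\lambda<1\}$, where $f$ is bounded, gives
$$\frac{f^{(k)}(0)}{k!}=\lambda\,T(F),\qquad T(F):=\frac1{2\pi i}\int_{\operatorname{Re}w=1}F(w)e^ww^{-s-1}\,dw.$$
By Pólya's criterion, $(1-|t|)_+^s=\int e^{-ity}\varrho(y)\,dy$ for a probability density $\varrho$. Hence
$$s!\,T(F)=\int F(iy)\varrho(y)\,dy$$
for $F=e^{-tw}$, $t\ge0$. These exponentials span a weak\* dense subspace of $H^\infty(\mathbb H)$, and both sides are weak\* continuous. So the identity holds on all of $H^\infty(\mathbb H)$, and $|f^{(k)}(0)|\le\lambda\,k!/s!$. ∎

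## 4. Proof of Theorem 1(a) and (b)

Replacing $K$ by $\partial K$ changes neither $g$ nor $M_{n,k}$. So assume that $a=0$ and $K\cap V\subset\Gamma$. Put $\alpha=1/\lambda$ and $\Sigma_j=\{z\neq0:|\arg(z/e_j)|<\pi\lambda_j/2\}$. Near 0, each strictly smaller sector inside $\Sigma_j$ lies in $S_j$. Sums and maxima over $j$ refer to the principal components.

### 4.1 The Green function in a principal component

Let $\psi_j$ map a principal $S_j$ conformally onto $\mathbb H$, with $\psi_j(0)=0$. We use two classical theorems on conformal maps at corners [P, §3.4].

* **Lindelöf:** $\arg\psi_j(z)-\alpha\arg(z/e_j)\to0$ as $z\to0$ in $S_j$.
* **Warschawski:** if the sides are Dini-smooth, then there is $\kappa_j\in(0,\infty)$ such that
$$\psi_j(z)\sim\kappa_j(z/e_j)^\alpha,\qquad\psi_j'(z)\sim\alpha\psi_j(z)/z\qquad(z\to0,\ z\in S_j).\tag{8}$$

For small $r$ put $\ell_j(r)=|\psi_j(re_j)|$ and $\ell=\max_j\ell_j$. Consider the holomorphic function
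$$\log\big(\psi_j(rz)/\ell_j(r)\big)-\alpha\log(z/e_j).$$
Its real part vanishes at $e_j$. By Lindelöf's theorem, its imaginary part tends to 0 locally uniformly in $\Sigma_j$ as $r\to0$. Hence
$$\psi_j(rz)/\ell_j(r)\to(z/e_j)^\alpha\quad\text{locally uniformly in }\Sigma_j.\tag{9}$$
In particular $\ell(tr)/\ell(r)\to t^\alpha$, locally uniformly in $t>0$. Iterating over dyadic scales, we obtain for each $p>\alpha$ a number $\delta_0>0$ such that
$$\ell(tr)\le C(1+t^p)\ell(r)\quad(r,tr\le\delta_0),\qquad r^p=o(\ell(r))\quad(r\to0).\tag{10}$$

The function $v_j=g\circ\psi_j^{-1}$ is positive and harmonic in $\mathbb H$. By the Herglotz representation,
$$\frac{v_j(w)}{\operatorname{Re}w}=b+\int_{\mathbb R}\frac{d\mu(t)}{|w-it|^2}$$
for some $b\ge0$ and a positive measure $\mu$. Consequently
$$B_j:=\sup_{x>0}\frac{v_j(x)}x=b+\int\frac{d\mu(t)}{t^2}\in(0,\infty].\tag{11}$$
Moreover $v_j(w)/\operatorname{Re}w\to B_j$ as $w\to0$ nontangentially. This follows from dominated convergence if $B_j<\infty$, and from Fatou's lemma otherwise. With (9) we get
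$$g(rz)/\ell_j(r)\to B_jh_\lambda(z/e_j)\quad\text{locally uniformly in }\Sigma_j.\tag{12}$$

Suppose that $K$ contains a neighbourhood of 0 in $\Gamma$. Points of that subarc are regular, so $v_j$ vanishes continuously on a segment of $i\mathbb R$ around 0. In this case, by reflection,
$$v_j\text{ is harmonic near }0,\qquad\nabla v_j(0)=(B_j,0),\qquad B_j<\infty.\tag{13}$$

### 4.2 The blow-up

Call a sequence $0<r_n\to0$, indexed by an infinite subset of $\mathbb N$, *admissible* if the limits $c_j=\lim n\ell_j(r_n)$ exist, are finite, and are not all zero.

**Lemma 6.** *Let $(r_n)$ be admissible and let all $B_j$ be finite. Then*
$$u_n(z):=n\,g(r_nz)\to h(z):=\sum_jc_jB_jh_\lambda(z/e_j)$$
*locally uniformly in $\mathbb C$, and $u_n\le C\langle z\rangle^p$ on $\mathbb C$ for some $C,p$.*

*Proof.* Put $h^\circ=\sum_jB_jh_\lambda(\cdot/e_j)$. Call a unit vector *good* if it lies in $\Sigma_i$ for a component $S_i$ that is principal or non-exterior. Recall that $g=0$ on non-exterior components. So by (12), $u_n\to h$ locally uniformly on the open cone of good directions. Also, uniformly on compact sets of good directions $e$,
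$$g(re)\le(h^\circ(e)+o(1))\,\ell(r).\tag{14}$$

The remaining directions form one or two closed arcs of the unit circle, on which $h^\circ=0$. Each is either a single direction or the set of directions of an exterior component with opening less than $\pi\lambda$. Fix $\vartheta<\pi\lambda/2$ larger than half the length of each such arc. Then fix $p>\alpha$ with $p\vartheta<\pi/2$. By (10),
$$n\ell(tr_n)\le C_2(1+t^p)\quad(tr_n\le\delta_0),\qquad nr_n^p\to0.$$

Let $\varepsilon>0$. Enclose each of these arcs in an open sector $W$ with good sides, unit bisector $e_W$ and half-opening at most $\vartheta$. Take $W$ so narrow that $h^\circ\le\varepsilon|z|^\alpha$ on $\overline W$. By (14) there is $\delta\le\delta_0$ such that, for $0<|z|\le\delta$, we have $g(z)\le2\varepsilon\ell(|z|)$ on the sides of each $W$, and $g(z)\le C\ell(|z|)$ outside these sectors.

For large $n$ it follows that $u_n\le2\varepsilon C_2(1+|z|^p)$ on the boundary of $W\cap\Delta_{\delta/r_n}$, except possibly at 0. On the circular part this holds because $u_n=O(n)=o(r_n^{-p})$ there. Since $u_n$ is subharmonic and bounded on this set, the extended maximum principle gives
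$$u_n(z)\le2\varepsilon C_2\Big(1+\frac{\operatorname{Re}\big((z/e_W)^p\big)}{\cos p\vartheta}\Big)\qquad(z\in W\cap\Delta_{\delta/r_n}).$$
Also $0\le h\le(\max c_j)\,\varepsilon|z|^\alpha$ on $W$. As $\varepsilon$ is arbitrary, $u_n\to h$ locally uniformly in $\mathbb C\setminus\{0\}$. The convergence extends across 0, because $0\le u_n\le\max_{|z|=s}u_n$ on $\Delta_s$ and $h^*(0,s)\to0$ as $s\to0$.

With $\varepsilon=1$, the same estimates give $u_n\le C\langle z\rangle^p$ for $|z|\le\delta/r_n$. For larger $|z|$, use $nr_n^p\to0$ and the bound $g(w)\le C|w|^p$ for $|w|\ge\delta$. ∎

### 4.3 Removing the thickness assumption

**Proposition 7.** *Let $(r_n)$ be admissible. Assume that all $B_j$ are finite, or that all $c_j$ are positive. Then*
$$r_n^kM_{n,k}(K,0)\to C_{\lambda,k}\,(\max_jc_jB_j)^{k\lambda}.$$

*Proof.* The upper bound is trivial if the right side is infinite. Otherwise it follows from Lemma 6, (4) and (7).

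For the lower bound, let $\zeta:[0,1]\to\Gamma$ be a homeomorphism and put
$$K_m=\zeta\big(\{t\in[0,1]:\operatorname{dist}(t,\zeta^{-1}(K))\le1/m\}\big)\ \cup\ \{z:\operatorname{dist}(z,K\setminus V)\le1/m\}.$$
These compact sets decrease to $K$. For each $m$ the components of $K_m$ have diameters bounded below, so $K_m$ is thick. Also $K_m$ contains a neighbourhood of 0 in $\Gamma$.

The domains $U_{K_m}$ increase to $U_K$, so $g_{K_m}\uparrow g$ on $U_K$ [R, §4.4]. For large $m$ we have $K_m\cap D\subset\Gamma$, and the exterior components $S_j$ are the same for $K_m$ as for $K$. Sections 4.1 and 4.2 therefore apply to $K_m$, with the same $\psi_j$, $\ell_j$ and $c_j$.

The numbers $B_j(K_m)$ are finite by (13). By (11) and an interchange of two suprema,
$$B_j(K_m)\uparrow B_j(K).\tag{15}$$
By Lemma 6, Theorem 3 applies to $K_m$ with a nonzero homogeneous limit. With (7) this gives
$$\liminf_nr_n^kM_{n,k}(K,0)\ge\liminf_nr_n^kM_{n,k}(K_m,0)\ge C_{\lambda,k}\big(\max_jc_jB_j(K_m)\big)^{k\lambda}.$$
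Let $m\to\infty$. ∎

*Proof of Theorem 1(a).* By (8), the sequence $r_n=n^{-\lambda}$ is admissible, with $c_j=\kappa_j>0$. By (12), $A_j$ exists and equals $\kappa_jB_j$. Apply Proposition 7. ∎

*Proof of Theorem 1(b).* All $B_j$ are finite by (13). Since $\ell$ is positive and continuous with $\ell(0+)=0$, we can choose $r_n\to0$ with $n\ell(r_n)=1$ for large $n$. Every subsequence has an admissible subsequence. Along the latter, put $A'=\max c_jB_j$.

The limit in Lemma 6 satisfies $h^*(0,t)=A't^{1/\lambda}$, so $d_n/r_n\to(A')^{-\lambda}$. By Proposition 7, $d_n^kM_{n,k}(K,0)\to C_{\lambda,k}$ along this subsequence. Hence the whole sequence has this limit. ∎

## 5. Proof of Theorem 2

Near $\Gamma\cap V$ the function $g$ is continuous, and it vanishes on $\Gamma\cap V$. Apply the chain rule to $g=v_j\circ\psi_j$, using (8) and (13). This gives two facts.

* At an inner point $a$, $\nabla g(z)\to A_je_j$ as $z\to a$ in $S_j$. Here we set $A_j=0$ for a non-exterior side.
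* At an endpoint $a$, $|z-a|^{1/2}|\nabla g(z)|\to A/2$ as $z\to a$ off $\Gamma$.

So at inner points the $A_j$ are the two normal derivatives, and they depend continuously on the point. Since $2\pi\omega_K=\partial g/\partial\mathbf n_++\partial g/\partial\mathbf n_-$, at an endpoint we have $A=2\pi\Omega(K,a)$.

The pointwise asymptotics in both parts now follow from Theorem 1 and the identity $(2k)!/k!=2^k(2k-1)!!$. It remains to prove the uniform upper bounds. By compactness it suffices to consider sequences $z_n\in J$, and we may pass to subsequences.

*(b)* Let $z_n\to a\in J$. The functions $n\,g(z_n+z/n)$ vanish at 0 and are uniformly Lipschitz on compact sets. The arcs $n(\Gamma-z_n)$ converge locally to the line through 0 parallel to the tangent at $a$. On the two sides of this line the gradients converge to $A_1e_1$ and $A_2e_2$. So the functions converge locally uniformly to $A_1h_1(z/e_1)+A_2h_1(z/e_2)$. By (4) and (7),
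$$\limsup n^{-k}M_{n,k}(K,z_n)\le\max(A_1,A_2)^k.$$
The right side is a continuous positive function of $a$, so the uniform bound follows.

*(a)* Put $u_n(z)=n\,g(z_n+z/n^2)$. Suppose first that $n^2(z_n-a)$ converges. Its limit is $-te_1$ for some $t\ge0$. By Lemma 6,
$$u_n(z)\to A\,h_2(z/e_1-t)\le A\,h_2(z/e_1).$$
The inequality holds because $2h_2(z)^2=|z|+\operatorname{Re}z$. Now (4) gives $\limsup n^{-2k}M_{n,k}(K,z_n)\le C_{2,k}A^{2k}$, as required.

Suppose next that $n^2|z_n-a|\to\infty$. Near $J$ and off $\Gamma$ we have $|\nabla g(w)|\le C|w-a|^{-1/2}$. Integrate along the segment from $z_n+z/n^2$ towards $z_n$ until it first meets $\Gamma$. For bounded $z$ and large $n$ this gives
$$u_n(z)\le\frac{C|z|}{n|z_n-a|^{1/2}}\to0.$$
Since $m_k(0)=0$ by Liouville's theorem, (4) gives $n^{-2k}M_{n,k}(K,z_n)\to0$. ∎

## 6. Examples

**A set without intervals.** Start with $[-1,0]$ and $a=0$, and enumerate the rationals in $(-1,0)$. At step $i$, if the $i$-th rational is still present, remove a small open interval around it with irrational endpoints.

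As this interval shrinks, the Green function converges to that of the previous set. By the reflection in (13), so does the constant $A$. We can therefore arrange that $A$ increases by less than $2^{-i}$ at step $i$, and that the total length removed is less than $1/2$. The limit set is totally disconnected, and the argument for (15) shows that its constant $A$ is finite. So (2) gives finite sharp Markov constants for a set containing no interval.

**Some geometric hypothesis is necessary.** Choose a finite subset $Y_j$ of the circle $|z+1/j|=1/j$ such that every polynomial of degree at most $j^2$ is bounded on that circle by twice its norm on $Y_j$. The compact set $K=[-1,0]\cup\bigcup_jY_j$ has the same Green function as $[-1,0]$. However, Bernstein's inequality on the circle gives $M_{n,1}(K,0)\le2n^{3/2}$ for $n=j^2$. So the Green function alone does not determine the Markov constant, and neither (H) in Theorem 1 nor thickness in Theorem 3 can simply be omitted.

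## References

[A] V. Andrievskii, *Bernstein polynomial inequality on a compact subset of the real line*, arXiv:1811.12863.

[Ba] M. Baran, *Complex equilibrium measure and Bernstein type theorems for compact sets in $\mathbb R^n$*, Proc. Amer. Math. Soc. 123 (1995), 485–494.

[BE] B. Buchecker, B. Eichinger, *Scaling limits of Chebyshev polynomials at a hard edge*, arXiv:2611.16580.

[Bo] R. P. Boas, *Entire Functions*, Academic Press, 1954.

[BP] L. Białas-Cież, R. Pierzchała, *Hölder continuity of Green functions for Markov sets*, arXiv:2611.33131.

[E] A. Erdélyi et al., *Higher Transcendental Functions*, Vol. III, McGraw-Hill, 1955.

[GT] M. Ganzburg, S. Tikhonov, *On sharp constants in Bernstein–Nikolskii inequalities*, Constr. Approx. 45 (2017).

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[KN1] S. Kalmykov, B. Nagy, *Polynomial and rational inequalities on analytic Jordan arcs and domains*, arXiv:1408.1601.

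[KN2] S. Kalmykov, B. Nagy, *Higher Markov and Bernstein inequalities and fast decreasing polynomials with prescribed zeros*, arXiv:1704.07125.

[KNT1] S. Kalmykov, B. Nagy, V. Totik, *Asymptotically sharp Markov and Schur inequalities on general sets*, arXiv:1402.5288.

[KNT2] S. Kalmykov, B. Nagy, V. Totik, *Bernstein- and Markov-type inequalities for rational functions*, Acta Math. 219 (2017); arXiv:1610.06706.

[KNT3] S. Kalmykov, B. Nagy, V. Totik, *Bernstein- and Markov-type inequalities*, arXiv:2104.02348.

[LL] E. Levin, D. Lubinsky, *$L_p$ Christoffel functions, $L_p$ universality, and Paley–Wiener spaces*, J. Anal. Math. 125 (2015).

[NT] B. Nagy, V. Totik, *Sharpening of Hilbert's lemniscate theorem*, J. Anal. Math. 96 (2005).

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge Univ. Press, 1995.

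[S] G. Szegő, *Über einen Satz von A. Markoff*, Math. Z. 23 (1925).

[T1] V. Totik, *Polynomial inverse images and polynomial inequalities*, Acta Math. 187 (2001), 139–160.

[T2] V. Totik, *Asymptotic Markov inequality on Jordan arcs*, Sb. Math. 208 (2017), 413–432.

[T3] V. Totik, *Reflections on a theorem of V. Andrievskii*, J. Anal. Math. (2022).

[TZ] V. Totik, Y. Zhou, *Sharp constants in asymptotic higher order Markov inequalities*, Acta Math. Hungar. 152 (2017).
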